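\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{rema}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\B}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\lA}{\mathsf A}
\newcommand{\lB}{\mathsf B}

\begin{document}

\title{Decorations of Affine MV Polytopes and Retracted Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

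\begin{abstract}
We show that the partitions decorating an affine Mirkovi\'c--Vilonen polytope can be read on the retractions of the associated Lakshmibai--Seshadri path. This holds for every path and in every affine type, twisted or not.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Mirkovi\'c--Vilonen (MV) polytopes, studied by Anderson~\cite{An03} and Kamnitzer~\cite{Kam10}, are a model for the crystals of finite type. In affine type a polytope no longer determines a crystal element, and its edges parallel to the imaginary root $\delta$ have to be decorated with partitions. Decorated polytopes have been built from preprojective algebras (Baumann--Kamnitzer--Tingley~\cite{BKT14}), from KLR algebras (Tingley--Webster~\cite{TW16}) and from PBW bases (Muthiah--Tingley~\cite{MT18}). Extending work of Ehrig~\cite{E10}, Bozec--Gaussent~\cite{BG23} related them to masures: the retractions of a generic segment lying over a Lakshmibai--Seshadri (LS) path $\pi$ are translates of explicit paths $\Upsilon_w(\pi)$, and the endpoints of these paths are the lower vertices of the polytope. For $\widehat{\mathfrak{sl}}_2$, and for paths whose polytope is $\delta$-top, they found the decorations by counting zigzags of $\pi$. They asked how to obtain the decorations in an arbitrary affine type. More recently, Allen, Isaac, Moscariello, Muth, Uwase and Walton~\cite{AIM26} gave an explicit dictionary between decorated polytopes and Kleshchev multipartitions, again for $\widehat{\mathfrak{sl}}_2$ only. This paper answers the question of~\cite{BG23} in all affine types, with no assumption on the path.

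Our main result is Theorem~\ref{main}. Suppose that the alcove of $w$ lies deep in a chamber of the finite Weyl group, with fundamental weights $\varpi_1,\dots,\varpi_r$. Then the single path $\Upsilon_w(\pi)$ displays the $r$ partitions attached to that chamber: near $t=0$, the graph of
\[
t\longmapsto (\Upsilon_w(\pi)(t),\varpi_i)/t
\]
is a staircase which outlines the Young diagram of the $i$-th partition. If $w$ also avoids finitely many slabs, the path begins with a succession of zigzags, one for each part of each partition. The required depth is polynomial in the height of the crystal element.

The first section fixes notation and states the known results that we use. In the second we describe the beginning of $\Upsilon_w(\pi)$ and extract from it $r$ partitions which do not depend on $w$. The picture obtained there is close to the level-zero one of Ishii--Naito--Sagaki~\cite{INS16}, where multipartitions label the components of a crystal of semi-infinite LS paths, and to the description of deep Bruhat covers by Lam--Shimozono~\cite{LS10}; we do not use their results. Section~3 extends the zigzag count of~\cite{BG23} to continuous paths in rank two. In section~4 we let $w$ go to infinity along a wall, which gives a counterpart on paths of the face crystals of~\cite{TW16}. That the faces of rank two should serve as the elementary step was suggested in~\cite{BG23}. Section~5 identifies our partitions with the decorations.

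We obtain in this way all the edges parallel to $\delta$, with their decorations. We have nothing new to say about the vertices above these edges which, as in~\cite{BG23}, are reached through Kashiwara's involution.

\section{Recollections}

\subsection{The vectorial data}

Let $\g g$ be an affine Kac--Moody algebra, with simple roots $(\alpha_j)_{j\in I}$, $|I|=r+1$, Weyl group $W$, primitive imaginary root $\delta$ and real weight space $V$. In the setting of~\cite{BG23}, $\g g$ is the Lie algebra of the Langlands dual group and $V$ is the standard apartment. Fix a dominant integral weight $\Lambda$ of positive level and scale the invariant form so that $(\Lambda,\delta)=1$. We write $\beta^\vee=2\beta/(\beta,\beta)$, and we fix a strictly dominant $\rho\in V$ with $(\rho,\delta)=1$.

Modulo $\delta$, the vectors $v$ with $(v,\delta)=1$ form a Euclidean space on which $W$ acts as an affine reflection group. Let $\omega$ be the isotropic vector lying over a special vertex of the fundamental alcove. It is dominant, and $V=E\oplus\R\delta\oplus\R\omega$, where $E$ is the orthogonal of $\delta$ and $\omega$. Denote by $\bar v$ the component of $v$ in $E$. By~\cite[VI.2.5]{Bou}, there is a reduced root system $R\subset E$ such that the walls are the hyperplanes $\{x\in E\mid (x,a)+n=0\}$, $a\in R$, $n\in\Z$. Thus $W$ consists of the Weyl group of $R$ and the translations $T_\zeta$, $\zeta\in\Z R^\vee$. We write $\bar w$ for the linear part of $w\in W$.

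Set $\Psi=R+\Z\delta$, with positive part $\Psi^+$. The real roots of $\g g$ are the vectors $d_\beta\beta$, $\beta\in\Psi$, where $d_\beta\in\{\frac12,1,2,3\}$ depends only on the $W$-orbit of $\beta$, see~\cite[Proposition 6.3]{Kac}. In the untwisted types $d_\beta=1$. Working with $\Psi$ lets us treat all types at once.

For $w\in W$, set $\theta_w=-\overline{w\rho}$, so that $-\theta_w$ lies in the alcove of $w$. The word \emph{chamber} is reserved for the open Weyl chambers of $R$. Given a chamber $\g c$, we denote by $R^+$ the positive roots, by $a_1,\dots,a_r$ the simple roots, and by $\varpi_1,\dots,\varpi_r$ the vectors such that $(\varpi_i,a_k^\vee)=\delta_{i,k}$. For an integer $D$, we say that $w$ is \emph{$D$-deep in $\g c$} if $(\theta_w,a_i)>D$ for all $i$.

\subsection{The paths}\label{s:paths}

A \emph{path} is a continuous map $\eta:[0,1]\to V$ with $\eta(0)=0$ and $(\eta(t),\delta)=t$. Let $\beta$ be a positive multiple of a real root and $h(t)=(\eta(t),\beta^\vee)$. Set $\varepsilon_\beta(\eta)=-\min h$ and
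\[
e_\beta^{\max}\eta(t)=\eta(t)-\Big(\min_{[0,t]}h\Big)\beta,\qquad
f_\beta^{\max}\eta(t)=\eta(t)-\Big(\min_{[t,1]}h-\min_{[0,1]}h\Big)\beta .
\]
These are the Pitman transforms of~\cite{BBO05}. They depend only on the ray of $\beta$, make sense for paths taken modulo $\delta$, are continuous for uniform convergence, and satisfy $e_\beta^{\max}f_\beta^{\max}=e_\beta^{\max}$.

Let $\B_\Lambda$ be the crystal of LS paths of shape $\Lambda$, see~\cite{Li95}. On it, the transforms attached to $\alpha_j$ are the maximal powers of the root operators $e_j$ and $f_j$. By definition, every LS path has a \emph{chain}. This consists of times $1=t_0>t_1\ge\dots\ge t_p>t_{p+1}=0$, of directions $\kappa_j\in W\Lambda$, followed on the \emph{piece} $[t_{j+1},t_j]$, and of roots $\beta_j\in\Psi^+$, such that
\begin{equation}\label{chain}
\kappa_j=s_{\beta_j}\kappa_{j-1},\qquad l(\kappa_j)=l(\kappa_{j-1})+1,\qquad k_j:=t_j(\kappa_{j-1},\beta_j^\vee)\in d_{\beta_j}\Z_{>0}.
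\end{equation}
Here $l(\kappa)$ is the number of walls strictly separating $\bar\kappa$ from $\bar\rho$. Note that the folds are numbered backwards in time, and that a piece may be a single point.

For $\pi\in\B_\Lambda$ and a reduced expression $w=s_{j_1}\cdots s_{j_n}$, set as in~\cite[\S2]{BG23}
\[
\Theta_w(\pi)=f_{j_n}^{\max}\cdots f_{j_1}^{\max}\pi\in\B_\Lambda,\qquad \Upsilon_w(\pi)=w\,\Theta_w(\pi).
\]
These paths depend only on $w$, and $\Upsilon_{wv}(\pi)=w\Upsilon_v(\Theta_w(\pi))$ when $\ell(wv)=\ell(w)+\ell(v)$. If $\beta=w\alpha_j$ is positive, then $\Upsilon_{ws_j}=s_\beta f_\beta^{\max}\Upsilon_w$. With $h=(\Upsilon_w,\beta^\vee)$, this reads
\begin{equation}\label{flip}
\Upsilon_{ws_j}(t)=\Upsilon_w(t)-\Big(h(t)-\min_{[t,1]}h\Big)\beta+\varepsilon_\beta(\Upsilon_w)\beta .
\end{equation}

Consider the segments $[x,\pi(1)]$ of the masure which retract onto $\pi$ from the sector germ $\g S_{-\infty}$. By~\cite[Theorem 3.3]{BG23}, for those in a dense subset $\mathscr O_w$, the retraction from $w\g S_{-\infty}$ is the translate of $\Upsilon_w(\pi)$ ending at $\pi(1)$. We use this only in Corollary~\ref{masure}.

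\subsection{The polytopes}\label{s:polytopes}

We view $\B_\Lambda$ inside $\B(\infty)$, as the set defined by the inequalities $\varepsilon_j^*\le(\Lambda,\alpha_j^\vee)$, see~\cite[Proposition 8.2]{Ka95}. Let $P(\pi)$ be the affine MV polytope of $\pi$, placed so that its top vertex is $\Lambda$ and its bottom vertex is $\pi(1)$. For $x\in V$, let $P^x(\pi)$ be the face on which $(x,\cdot)$ is maximal.

The polytope carries a partition $\lambda_\varpi(\pi)$ for each fundamental weight $\varpi$ of each chamber. For $x\in\g c$, the face $P^x(\pi)$ is a translate of the segment $\sum_i|\lambda_{\varpi_i}(\pi)|\,\delta$. We measure parts in units of $\delta$. So $\lambda_{\varpi_i}$ is the partition of~\cite{TW16,MT18} with each part multiplied by $\max(d_{a_i},d_{\delta-a_i})$, which is an integer and equals $1$ in the untwisted types. The partitions of~\cite{BKT14} are the transposes of those of~\cite{TW16}.

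A convex order on the positive roots defines a path in the $1$-skeleton, from the bottom vertex to the top one. The lengths of its edges, together with the partitions on its edge parallel to $\delta$, form the \emph{Lusztig datum}. For $b\in\B(\infty)$ with $\varepsilon_j(b)=0$, let $S_jb=f_j^{\varphi_j^*(b)}e_j^{*\max}b$ be the Saito reflection. We use two properties, see~\cite{TW16} and~\cite[\S3.3]{MT18}.
\begin{itemize}
\item[(C)] If the order begins with $\alpha_j$, then $f_j$ adds one to the first entry of the Lusztig datum and changes nothing else. If the order ends with $\alpha_j$, then $f_j^*$ does the same to the last entry.
\item[(S)] If the order begins with $\alpha_j$ and $\varepsilon_j(b)=0$, then the Lusztig datum of $S_jb$ for the reflected order, which ends with $\alpha_j$, is the image under $s_j$ of that of $b$.
\end{itemize}
The next lemma is a known consequence, compare~\cite{BGK12}. We give the argument since we need the decorations.

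\begin{lemm}\label{sym}
Let $\pi\in\B_\Lambda$ and $j\in I$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi'$ lies on the $j$-string of $\pi$, then $P^x(\pi')=P^x(\pi)$ whenever $(x,\alpha_j)>0$, and $\lambda_\varpi(\pi')=\lambda_\varpi(\pi)$ whenever $(\varpi,\alpha_j)\ge0$.
\item If $f_j\pi=0$, then the decorated polytope $P(\pi)$ is invariant under $s_j$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $(x,\alpha_j)>0$. Take a linear form $H$ which is positive on the simple roots and very small on $\alpha_j$. Order the positive roots by decreasing $(x,\beta)/H(\beta)$, and refine this to a convex order. This order begins with $\alpha_j$, and its path passes through $P^x$. Applying (C) for generic $x$, we see that the support functions of $P(\pi)$ and $P(\pi')$ agree on the half-space $(\cdot,\alpha_j)>0$. If $(\varpi,\alpha_j)\ge0$, then $\varpi$ belongs to a chamber on which $\alpha_j$ is positive, and we apply (C) with $x$ in that chamber. This proves (i).

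For (ii), let $b\in\B(\infty)$ correspond to $\pi$. The operator $f_j$ raises $\varepsilon_j^*$ by at most one and fixes the other $\varepsilon_k^*$. As $f_jb\notin\B_\Lambda$, we get $\varepsilon_j^*(b)=(\Lambda,\alpha_j^\vee)$, hence $\varepsilon_j(b)+\varepsilon_j^*(b)+(\mathrm{wt}\,b,\alpha_j^\vee)=0$. This says that $e_j^{*\max}b$ and $S_je_j^{\max}b$ have the same weight. They lie on one $f_j$-string by Kashiwara's embedding theorem, so they are equal. Now take an order beginning with $\alpha_j$. Its path goes from $\pi(1)$ to $s_j\pi(1)$ and then on to $\Lambda$. By (C) and (S), the path of the reflected order starts at $\pi(1)$ with the mirror image of this second portion, partitions included. The orders built above give the claim.
\end{proof}

Let $\mathrm{Inv}(w)=\Psi^+\cap w(-\Psi^+)$. By induction on $\ell(w)$, the lemma gives
\begin{equation}\label{transport}
P^x(\pi)=wP^{w^{-1}x}(\Theta_w(\pi))\qquad\text{if $(x,\beta)>0$ for all $\beta\in\mathrm{Inv}(w)$,}
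\end{equation}
together with the partitions of the chambers whose closure contains $x$, when $x\in E$. In particular $P^{-w\rho}(\pi)$ is the point $\Upsilon_w(\pi)(1)$, as in~\cite[Proposition 2.6]{BG23}.

\subsection{The polygons}\label{s:polygons}

Let $\sigma\in E$ be in the relative interior of a codimension one face of a chamber ($\sigma=0$ if $r=1$). The set $\Psi_\sigma=\{\beta\in\Psi\mid(\sigma,\beta)=0\}$ is an affine root system of rank two. Its simple roots $\psi_0,\psi_1$ satisfy $\psi_0+\psi_1=\delta$, and we read the index of $\psi_n$ modulo $2$.

A \emph{decorated polygon}, considered up to translation, has two sides. Going up, the \emph{$\psi_n$-side} consists of
\begin{itemize}
\item[$-$] \emph{lower edges} directed by $\psi_n,\psi_n+\delta,\psi_n+2\delta,\dots$;
\item[$-$] a vertical edge, directed by $\delta$ and subdivided by a partition;
\item[$-$] \emph{upper edges} directed by $\dots,\psi_{n+1}+\delta,\psi_{n+1}$.
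\end{itemize}
An edge directed by $\beta$ is an element of $d_\beta\N\beta$, and almost all edges are zero. The parts lie in $d_{\psi_0}\N\cap d_{\psi_1}\N$. On the $\psi_1$-side, let $\mu_k$ be the vertex following the first $k$ edges and $\mu^k$ the vertex preceding the last $k$ edges. Define $\nu_k,\nu^k$ in the same way on the $\psi_0$-side. The \emph{width} is the number $k$ such that $\mu_\infty-\nu_\infty\in k\psi_1+\R\delta$. Write $[v]_0,[v]_1$ for the coordinates of $v$ in the basis $\psi_0,\psi_1$. Following~\cite{BDKT13}, see also~\cite[\S3.3]{MT14}, an \emph{MV polygon} is a decorated polygon such that:
\begin{itemize}
\item[(M1)] $\max\{[\nu_k-\mu_{k-1}]_1,[\mu_k-\nu_{k-1}]_0\}=0$ for $k\ge2$;
\item[(M2)] $\min\{[\nu^k-\mu^{k-1}]_0,[\mu^k-\nu^{k-1}]_1\}=0$ for $k\ge2$;
\item[(M3)] the two partitions are equal if $\mu_\infty-\nu_\infty$ and $\mu^\infty-\nu^\infty$ are parallel, and otherwise differ by one part, equal to the width;
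\item[(M4)] no part exceeds the width.
\end{itemize}
This covers both $A_1^{(1)}$ and $A_2^{(2)}$. An MV polygon is determined by either of its sides~\cite{BDKT13}.

Two chambers have $\sigma$ in their closure. Shorten the vertical edges of $P^\sigma(\pi)$ by $\sum|\lambda_\varpi|\,\delta$, summed over the fundamental weights common to both chambers. Then decorate each vertical edge with the partition of the remaining fundamental weight of its chamber. By~\cite[Theorem B]{TW16}, the result $F^\sigma(\pi)$ is a (possibly degenerate) MV polygon.

\section{Deep retractions}\label{s:deep}

In this section we fix $\pi\in\B_\Lambda$ and a chamber $\g c$. Set $\En=1+(\Lambda,\Lambda)-2(\pi(1),\omega)$, which is at most linear in the height of $\Lambda-\pi(1)$. The symbol $O(X)$ stands for a quantity of size at most $c\,\En^cX$, where $c$ depends neither on $\pi$ nor on $w$. The depth $D$ is always taken larger than a suitable $O(1)$.

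\subsection{The folds near the origin}

\begin{lemm}\label{energy}
For every $w\in W$, the path $\eta=\Upsilon_w(\pi)$ satisfies $\int_0^1|\dot{\bar\eta}|^2\le\En$. Hence $|\bar\eta(t)-\bar\eta(u)|\le\sqrt{\En|t-u|}$, and the paths $\Upsilon_w(\pi)$ are uniformly bounded in $V$.
\end{lemm}

\begin{proof}
For $\kappa\in W\Lambda$ we have $(\Lambda,\Lambda)=|\bar\kappa|^2+2(\kappa,\omega)$. Integrating gives
\begin{equation}\label{en}
2(\eta(t),\omega)=t(\Lambda,\Lambda)-\int_0^t|\dot{\bar\eta}|^2 .
\end{equation}
By~\eqref{flip}, $\eta(1)-\pi(1)$ is a sum of positive roots, so $(\eta(1),\omega)\ge(\pi(1),\omega)$. This gives the first claim. The others follow from the Cauchy--Schwarz inequality and~\eqref{en}.
\end{proof}

Let $q$ be the smallest length of a nonzero vector of $\frac12\Z R$, and set $t_\pi=\min(1/4,\,q^2/16\En)$. Let $w$ be $D$-deep in $\g c$, and write $\eta=\Upsilon_w(\pi)$, $\theta=\theta_w$ and $N_i=(\theta,a_i^\vee)$.

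Applying $w$ to a chain of $\Theta_w(\pi)$, we get a chain of $\eta$. It satisfies~\eqref{chain}, except that $\beta_j\in w\Psi^+$ and that $l$ now counts walls from $-\theta$. By Lemma~\ref{energy} there is a time $t_0\in(t_\pi,2t_\pi)$, which is not a fold, at which $|\dot{\bar\eta}|^2\le\En/t_\pi$. We forget what happens after $t_0$, and we renumber so that $t_1\ge\dots\ge t_p$ are the earlier folds. On the $j$-th piece,
\[
\eta(t)=t\kappa_j-L_j,\qquad\text{where}\quad L_j=\sum_{n>j}k_n\beta_n\quad\text{and}\quad \bar L_j\in\tfrac12\Z R .
\]
Define
\[
c_j=(w\rho,\beta_j)>0,\qquad y_j=s_{\bar\beta_j}\cdots s_{\bar\beta_1},\qquad \gamma_j=y_{j-1}^{-1}\bar\beta_j,\qquad z_j=\bar\kappa_0+\sum_{n\le j}c_n\gamma_n^\vee ,
\]
so that $y_j=y_{j-1}s_{\gamma_j}$. Call the index $j$ \emph{radial} if $y_j=1$. The index $0$ is radial.

\begin{lemm}\label{folds}
We have $\sum_jk_jc_j\le\En/2$, and $p$, $k_j$, $c_j$, $z_j$ are $O(1)$. Moreover
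\begin{equation}\label{dir}
\bar\kappa_j=y_j(\theta+z_j)-\theta,\qquad k_j/t_j=(\theta,\gamma_j^\vee)+O(1).
\end{equation}
For $j\ge1$, the root $\gamma_j$ is in $R^+$ and $t_j=O(1/D)$. If $j$ is radial, then $\bar\kappa_j=z_j$ and $\bar L_j=0$.
\end{lemm}

\begin{proof}
From $L_0=t_0\kappa_0-\eta(t_0)$ we get $|\bar L_0|\le(2+\sqrt2)\sqrt{\En t_\pi}<q$. So $\bar L_0=0$ and $L_0=e\delta$. By~\eqref{en}, $2e=\int_0^{t_0}|\dot{\bar\eta}|^2-t_0|\bar\kappa_0|^2\le\En$. Pairing $L_0$ with $w\rho$ gives $\sum k_jc_j=e$. Since $k_j\ge1/2$ and $c_j\ge\min_{\Psi^+}(\rho,\cdot)>0$, the bounds follow.

Put $v_j=\bar\kappa_j+\theta$, the projection of $\kappa_j-w\rho$. Then $(\kappa_{j-1},\beta_j)=(v_{j-1},\bar\beta_j)+c_j$, so $v_j=s_{\bar\beta_j}(v_{j-1}+c_j\bar\beta_j^\vee)$. By induction $v_j=y_j(\theta+z_j)$, and both formulas~\eqref{dir} follow. As $k_j/t_j>0$ and $w$ is deep, the second formula forces $\gamma_j\in R^+$ and $t_j=O(1/D)$.

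If $j\ge1$ is radial, then $\bar L_j=t_jz_j-\bar\eta(t_j)=O(D^{-1/2})$ by Lemma~\ref{energy}. Hence $\bar L_j=0$.
\end{proof}

In particular $t_1<t_\pi$, and $\bar\eta(t)=tz_j$ on a radial piece.

\subsection{Blocks}

\begin{lemm}\label{short}
Let $h<p$ be radial. Then there is a radial index after $h$, and the first one $h'$ satisfies $1/t_{h'}-1/t_{h+1}=O(1)$.
\end{lemm}

\begin{proof}
Put $u=t_{h+1}$, and let $y(t)=y_j$ on the $j$-th piece. By~\eqref{dir},
\[
\bar\eta(t)=-\int_0^t(\theta-y(s)\theta)\,ds+O(t).
\]
Since $\bar\eta(u)=uz_h$, the integral is $O(u)$ at $t=u$. The integrand lies in the pointed cone spanned by $R^+$, so the integral is $O(u)$ for all $t\le u$. Therefore $\bar\eta(t)/t=O(1)$ on $[u/2,u]$.

Suppose that a non-radial piece $j$ meets $[u/2,u]$. On the intersection we have $\bar\kappa_j-\bar L_j/t=O(1)$. But $|\theta-y_j\theta|$ is at least a fixed multiple of $D$, so $\bar\kappa_j$ is large. Hence $\bar L_j\ne0$, so $|\bar L_j|\ge q$, and $1/t$ varies by $O(1)$ on the intersection. There are $O(1)$ pieces, while $1/t$ varies by $1/u$ on $[u/2,u]$ and $u=O(1/D)$. Going backwards from $u$, we thus meet a radial piece after $1/t$ has increased by $O(1)$.
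\end{proof}

So $p$ is radial, and the folds are cut into \emph{blocks} $h+1,\dots,h'$, where $h<h'$ are consecutive radial indices.

\begin{lemm}\label{block}
Consider a block, and let $S\subset\{1,\dots,r\}$ be the union of the supports of its roots $\gamma_j$. For $i\in S$ there are $n_i\in\Z_{>0}$ and $m_i\in\frac12\Z_{>0}$ such that
\[
\kappa_{h'}=T_\zeta\kappa_h\ \text{ with }\ \zeta=\sum_{i\in S}n_ia_i^\vee,\qquad L_h-L_{h'}=\sum_{i\in S}n_im_i\,\delta .
\]
Every fold $j$ of the block satisfies $k_j=\sum_{i\in S}m_i(\varpi_i,\gamma_j^\vee)$, and $1/t_j=N_i/m_i+O(1)$ for all $i\in S$.
\end{lemm}

\begin{proof}
Let $R'\subset R$ be the root subsystem generated by the $\gamma_j$ of the block, and let $\Delta'$ be the basis of $R'\cap R^+$. Let $W'$ be the group generated by the reflections in all the walls directed by $R'$. Each $\bar\beta_j=y_{j-1}\gamma_j$ lies in $R'$. So $s_{\beta_{h'}}\cdots s_{\beta_{h+1}}$ is an element of $W'$ with trivial linear part. It is therefore a translation $T_\zeta$ with $\zeta\in\Z R'^\vee$, and
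\[
\zeta=z_{h'}-z_h=\sum_jc_j\gamma_j^\vee .
\]
Write $\zeta=\sum_{a\in\Delta'}n_aa^\vee$. The $c_j$ are positive, and the $\gamma_j$ are positive roots which span the same space as $R'$. Hence all the integers $n_a$ are positive.

We now count walls in two ways. The points $z_h$ and $z_{h'}=z_h+\zeta$ are $O(1)$, and $\theta$ is deep. So for $a\in R^+$, the number of walls directed by $a$ which strictly separate the point from $-\theta$ increases by $(a,\zeta)$ from $z_h$ to $z_{h'}$. Each fold adds exactly one wall in total, so
\[
h'-h=\sum_{a\in R^+}(a,\zeta)=2\sum_{a\in\Delta'}n_a\,\mathrm{ht}(a^\vee),
\]
where $\mathrm{ht}$ is the height in $R^\vee$. On the other hand, each fold reflects $\bar\kappa_{j-1}$ away from $-\theta$ in a wall of $W'$. It thus goes up in the Bruhat order of $W'$, and adds at least one separating wall of $W'$. So
\[
h'-h\le\sum_{a\in R'\cap R^+}(a,\zeta)=2\sum_{a\in\Delta'}n_a .
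\]
It follows that every root of $\Delta'$ is simple in $R$. Thus $\Delta'=\{a_i\mid i\in S\}$.

Put $u=t_{h+1}$. By~\eqref{dir} and Lemma~\ref{short}, $(\theta,\gamma_j^\vee)=k_j/u+O(1)$ throughout the block. For $i\in S$, the coroot $a_i^\vee$ is an integer combination of the $\gamma_j^\vee$, with coefficients bounded in terms of $R$ alone. Hence $N_i=m_i/u+O(1)$ with $m_i\in\frac12\Z$ and $m_i=O(1)$. As $N_i$ is large, $m_i>0$. This gives the estimate for $1/t_j$.

The half-integers $k_j$ and $\sum_im_i(\varpi_i,\gamma_j^\vee)$ differ by $O(u)$, so they are equal. Finally $L_h-L_{h'}=\sum_jk_j\beta_j$ is a multiple of $\delta$. Pairing it with $w\rho$ gives the coefficient $\sum_jk_jc_j=\sum_im_i(\varpi_i,\zeta)=\sum_in_im_i$.
\end{proof}

The following definition keeps the middle portion of the zigzags of~\cite[Definition 5.1]{BG23}, and allows any root.

\begin{defi}\label{zigzag}
Let $\beta\in\Psi$, $\beta'=\delta-\beta$ and $m>0$. A \emph{$\beta$-zigzag at $m$} of a piecewise linear path $\eta$ is a pair of consecutive folding times $t<u$ such that the direction is reflected by $s_{\beta'}$ at $t$ and by $s_\beta$ at $u$, and such that
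\[
(\eta(t),\beta'^\vee)=-m,\qquad(\eta(u),\beta^\vee)=m .
\]
\end{defi}

Let $\beta_{w,i}$ be the root of $a_i+\Z\delta$ such that $0<(w\rho,\beta_{w,i})<1$. The alcove of $w$ lies between the walls of $\beta_{w,i}$ and $\delta-\beta_{w,i}$.

\begin{lemm}\label{onecolour}
A block with $S=\{i\}$ has $n_i=1$ and consists of two folds, with roots $\beta=\beta_{w,i}$ and $\delta-\beta$, which form a $\beta$-zigzag at $m_i$. Two consecutive such blocks with the same $i$ and $m_i$ have no folding time in common.
\end{lemm}

\begin{proof}
All the $\gamma_j$ equal $a_i$. So $h'=h+2$, $\bar\beta_{h+1}=a_i$, $\bar\beta_{h+2}=-a_i$ and $k_{h+1}=k_{h+2}=m_i$. The first count of walls above gives $n_i=1$, that is $c_{h+1}+c_{h+2}=1$. Hence $\beta_{h+1}=\beta$ and $\beta_{h+2}=\delta-\beta$.

When a fold along one of these two roots is followed in the chain by a fold along the other, the number $(\kappa_{j-1},\beta_j^\vee)=k_j/t_j$ increases by $2/|a_i|^2$. This shows that the times are distinct, within the block and between two consecutive blocks of the same size. Since $L_h$ and $L_{h+2}$ are multiples of $\delta$, we get $(\eta(t_{h+1}),\beta^\vee)=k_{h+1}$ and $(\eta(t_{h+2}),\beta_{h+2}^\vee)=-k_{h+2}$.
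\end{proof}

Let $\xi^{(i)}$ be the multiset which receives $n_i$ copies of $m_i$ from each block with $i\in S$. Its elements have sum at most $\En/2$. Fix $C=O(1)$ bounding the error term in Lemma~\ref{block}. The \emph{windows of colour $i$} are the sets
\[
\{t>0\mid\ |1/t-N_i/m|\le C\},\qquad m\in\xi^{(i)} .
\]
For a given colour, the windows attached to distinct values of $m$ are disjoint and contained in $(0,t_\pi)$. A block with $i\in S$ lies in the window attached to $m_i$. So if $t$ is outside that window, the block comes after $t$ exactly when $m_i>tN_i$.

Put $\kappa=\kappa_0$. A time $t\le t_\pi$ outside all the windows lies on a radial piece, and Lemma~\ref{block} gives
\begin{equation}\label{full}
\eta(t)=t\,T_{\zeta(t)}\kappa-\sum_i\sum_{\substack{m\in\xi^{(i)}\\ m<tN_i}}m\,\delta,\qquad
\zeta(t)=\sum_i\#\{m\in\xi^{(i)}\mid m>tN_i\}\,a_i^\vee .
\end{equation}
During a block with $i\notin S$, the vectors $\bar\kappa_j$ and $\bar L_j$ only change by combinations of the $a_k$, $k\ne i$. So for every $t\in(0,t_\pi]$ outside the windows of colour $i$,
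\begin{equation}\label{stair}
(\eta(t),\varpi_i)/t=(\kappa,\varpi_i)+\#\{m\in\xi^{(i)}\mid m>tN_i\}.
\end{equation}

\subsection{Change of alcove}

\begin{prop}\label{invariance}
The direction $\kappa$ and the multisets $\xi^{(i)}$ are the same for all $w$ which are $D$-deep in $\g c$.
\end{prop}

\begin{proof}
The $D$-deep alcoves fill a convex region bounded by walls, so any two are joined by a gallery of such alcoves. It is enough to compare $w$ and $ws_j$, both $D$-deep, with $\beta=w\alpha_j$ positive.

By~\eqref{flip}, at all but finitely many times, the direction of $\Upsilon_{ws_j}$ is either that of $\Upsilon_w$ or its image under $s_\beta$. Outside the windows of both paths and before $t_\pi$, both directions have projection $O(1)$. The wall of $\beta$ bounds a deep alcove, so its distance to the origin is at least a fixed multiple of $D$, and $s_\beta$ cannot exchange two such directions. Hence the two directions agree there. Times close to $t_\pi$ show that $\kappa$ is the same.

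Fix $i$ and a half-integer $0\le m\le\En$. The numbers $N_i$ attached to $w$ and to $ws_j$ differ by $O(1)$. So the times with $m+\frac18<tN_i<m+\frac38$ for $w$ satisfy $m<tN_i<m+\frac12$ for $ws_j$. For these times, $1/t$ runs through an interval whose length $X$ satisfies $D=O(X)$. The windows of the two paths have total length $O(1)$ in the variable $1/t$, so a whole interval of these times avoids them. Comparing directions in~\eqref{full}, we find that the two multisets of colour $i$ have the same number of elements larger than $m$.
\end{proof}

\section{Strings in rank two}

We keep the notation of \S\ref{s:polygons}. We show that one statistic of a sequence $(k_n)$ governs both a string of paths and a string of polygons. For LS paths of $\widehat{\mathfrak{sl}}_2$, the two lemmas together are a variant of~\cite[Theorem 5.8]{BG23}. We need them for arbitrary continuous paths, because the limits of the next section need not be LS paths for $\Psi_\sigma$.

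\subsection{Strings of paths}

Let $(\eta_n)_{n\in\Z}$ be paths modulo $\delta$ such that $\eta_{n-1}=e_{\psi_n}^{\max}\eta_n$ for all $n$. Set
\[
g_n(t)=-\min_{[0,t]}(\eta_n,\psi_n^\vee),\qquad k_n=g_n(1).
\]
Fix $m>0$, and let $J_n$ be the interval $g_n^{-1}(m)$. Mark a time $t\in J_n$ with the letter $\lA$ if $(\eta_n(t),\psi_n^\vee)=-m$, and with the letter $\lB$ if $(\eta_n(t),\psi_{n+1}^\vee)=m$. The two sets of marked times are compact and disjoint. Reading the marks in order and merging repeated letters, we get a finite alternating word $M_n$. The left end of $J_n$ is marked $\lA$, and so is its right end if $k_n>m$.

\begin{lemm}\label{stringpaths}
The sequence $(k_n)$ is nondecreasing. Suppose that $k_n=0$ for $n\ll0$, and let $r_m$ be the number of indices $n$ with $k_n=m$. If $k_n>m$, then $M_n$ has $\lfloor r_m/2\rfloor$ letters $\lB$.
\end{lemm}

\begin{proof}
Write $\psi_0^\vee+\psi_1^\vee=c\delta$ with $c>0$. Put
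\[
X_n=(\eta_n,\psi_n^\vee)+g_n=(\eta_{n-1},\psi_n^\vee)-g_n\ge0 .
\]
Then
\begin{equation}\label{XX}
X_n(t)+X_{n+1}(t)=ct+g_n(t)-g_{n+1}(t).
\end{equation}
Suppose that $g_n(t)-g_{n+1}(t)\ge d>0$. Let $u\le t$ be the first time at which $g_n$ takes the value $g_n(t)$. Then $X_n(u)=0$ and $g_{n+1}(u)\le g_n(t)-d$, so $X_{n+1}(u)\ge cu+d$ by~\eqref{XX}. The same identity for $n+1$ gives $g_{n+1}(u)-g_{n+2}(u)\ge d$. Iterating, some $g_{n'}$ takes a negative value, which is absurd. Hence $g_n\le g_{n+1}$.

Thus $X_n+X_{n+1}\le ct$, with equality exactly where $g_n=g_{n+1}$. On $J_n$, the letter $\lA$ means $X_n=0$ and the letter $\lB$ means $X_n=ct$. Let $K=J_n\cap J_{n+1}$, which is an initial part of $J_n$ and a final part of $J_{n+1}$. All the marks $\lB$ of $J_n$ and of $J_{n+1}$ lie in $K$. On $K$, the marks for $n+1$ are those for $n$ with $\lA$ and $\lB$ exchanged. Let $U$ be the word read on $K$ for $n$, and $U'$ the exchanged word. If $k_{n+1}\ge m$, then $M_{n+1}=\lA U'$. There are three cases.
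\begin{itemize}
\item[$-$] If $k_n<m\le k_{n+1}$, then $K$ is empty and $M_{n+1}=\lA$.
\item[$-$] If $k_n=k_{n+1}=m$, then $U=M_n$, and $M_{n+1}$ has one more letter than $M_n$.
\item[$-$] If $k_n\ge m$ and $k_{n+1}>m$, then $U$ is empty or begins with $\lA$ and ends with $\lB$. So $M_n$ and $M_{n+1}$ have the same number of letters $\lB$.
\end{itemize}
If $r_m>0$, the word of the last index with $k_n=m$ therefore has length $r_m$, hence $\lfloor r_m/2\rfloor$ letters $\lB$, and this number stays constant afterwards. If $r_m=0$, no letter $\lB$ ever appears.
\end{proof}

\subsection{Strings of polygons}

Let $(F_n)_{n\in\Z}$ be MV polygons. Assume that, for all $n$, the $\psi_n$-side of $F_{n-1}$ has no lower edge, and that the $\psi_n$-side of $F_n$ is obtained from it by adding a first edge $k_n\psi_n$. The polygons $F_n$ get smaller as $n$ decreases and $k_n\in\frac12\N$, so $k_n=0$ for $n\ll0$.

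\begin{lemm}\label{stringpolygons}
Suppose that $(k_n)$ is nondecreasing, and define $r_m$ as above. If $k_n>m>0$, then both partitions of $F_n$ have $\lfloor r_m/2\rfloor$ parts equal to $m$.
\end{lemm}

\begin{proof}
Let $\lambda_n$ be the partition on the $\psi_{n+1}$-side of $F_n$. The other partition of $F_n$ is $\lambda_{n-1}$. The polygon $F_n$ has width $k_n$, and its only lower edge is $k_n\psi_n$. If $k_n=0$, both partitions are empty by (M4).

Suppose $k_n>0$. The diagonal joining the tops of the two vertical edges is the vector
\[
k_n\psi_n+(|\lambda_{n-1}|-|\lambda_n|)\delta .
\]
By (M2) it is parallel to $\psi_0$ or to $\psi_1$. So by (M3), either $\lambda_n=\lambda_{n-1}$ or $\lambda_n=\lambda_{n-1}\cup k_n$. Call $n$ \emph{special} in the second case. We claim that $n$ is special if and only if $k_n=k_{n-1}>0$ and $n-1$ is not special.

If $n$ is special, cut from the bottom of $F_n$ the triangle with sides $k_n\psi_n$, $k_n\psi_{n+1}$ and $k_n\delta$, and delete the part $k_n$ from $\lambda_n$. The new polygon has the single lower edge $k_n\psi_{n+1}$, so it satisfies (M1). It has the upper edges and the width of $F_n$, and two equal partitions, so it satisfies (M2)--(M4). Its $\psi_n$-side is that of $F_{n-1}$, so it is $F_{n-1}$. Hence $k_{n-1}=k_n$ and $n-1$ is not special.

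Conversely, suppose that $k_n=k_{n-1}>0$ and that $n-1$ is not special. Then $k_n\in d_{\psi_0}\N\cap d_{\psi_1}\N$, so we may glue the same triangle below $F_{n-1}$ and add the part $k_n$ on the $\psi_{n+1}$-side. We get an MV polygon with the $\psi_n$-side of $F_n$. So it is $F_n$, and $n$ is special.

Among the $r_m$ consecutive indices with $k_n=m$, the special ones are therefore the second, the fourth, and so on.
\end{proof}

\section{Retractions along a wall}

Let $\sigma$ be as in \S\ref{s:polygons}, and assume that $\sigma\in\Z R^\vee$. Put $T=T_{-\sigma}$, so that $T\beta=\beta+(\sigma,\beta)\delta$ and $\theta_{Tw}=\theta_w+\sigma$. Let $W^\sigma$ be the set of $v\in W$ such that $v^{-1}\Psi_\sigma^+\subset\Psi^+$. Its alcoves fill the strip between the walls of $\psi_0$ and $\psi_1$. Finally, let $u_n=s_{\psi_1}s_{\psi_2}\cdots s_{\psi_n}$.

\begin{lemm}\label{limit}
For $\pi\in\B_\Lambda$ and $v\in W$, the paths $\Upsilon_{T^Nv}(\pi)$ converge uniformly modulo $\delta$ as $N\to\infty$. The limit is the same path $\Upsilon^\sigma(\pi)$ for all $v\in W^\sigma$. For $v=u_n$, the limit is $u_nf_{\psi_n}^{\max}\cdots f_{\psi_1}^{\max}\Upsilon^\sigma(\pi)$.
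\end{lemm}

\begin{proof}
We have $\ell(T^N)=N\ell(T)$. So by~\eqref{flip}, the sequences $\Upsilon_{T^N}(1)$ and $\Upsilon_{T^N}(t)-\Upsilon_{T^N}(1)$ are monotone for the dominance order. By Lemma~\ref{energy}, they are bounded, and the paths are equicontinuous modulo $\delta$. This settles the case $v=1$.

Now follow a minimal gallery from $1$ to $v$, and consider a step from $v'$ to $v's_j$, with $\beta=v'\alpha_j>0$. If $(\sigma,\beta)\ne0$, then $\Upsilon_{T^Nv's_j}(t)-\Upsilon_{T^Nv'}(t)$ is a multiple of $\beta+N(\sigma,\beta)\delta$ and is uniformly bounded in $V$. So it tends to zero uniformly modulo $\delta$. If $(\sigma,\beta)=0$, then $T^N\beta=\beta$ and $\Upsilon_{T^Nv's_j}=s_\beta f_\beta^{\max}\Upsilon_{T^Nv'}$, a relation which passes to the limit. Steps of the second kind do not occur if $v\in W^\sigma$. For $v=u_n$ they cross the walls of $\psi_1,u_1\psi_2,\dots,u_{n-1}\psi_n$, in this order.
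\end{proof}

Call \emph{admissible} the pairs
\[
\big(w\,\Upsilon^{\sigma'}(\pi),\ w\,F^{\sigma'}(\pi)\big),\qquad \pi\in\B_\Lambda,\quad w\in W^\sigma,\quad \sigma'=\bar w^{-1}\sigma .
\]
Such a $w$ maps $\Psi_{\sigma'}^+$ onto $\Psi_\sigma^+$. So an admissible pair consists of a path modulo $\delta$ and of an MV polygon for $\Psi_\sigma$.

\begin{prop}\label{face}
Let $(\eta,F)$ be admissible and $\psi\in\{\psi_0,\psi_1\}$.
\begin{enumerate}[label=(\roman*)]
\item The first edge of the $\psi$-side of $F$ is $\varepsilon_\psi(\eta)\psi$.
\item There are admissible pairs $(e_\psi^{\max}\eta,F')$ and $(f_\psi^{\max}\eta,F'')$ such that $F$, $F'$ and $F''$ have the same $\psi$-side except for its first edge, and such that $F''$ is invariant under $s_\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is preserved by the elements $w$ in the definition. So we may assume that $(\eta,F)=(\Upsilon^\sigma(\pi),F^\sigma(\pi))$.

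We first reduce to a simple root. Choose $v\in W^\sigma$ whose alcove is adjacent to the wall of $\psi$, so that $v\alpha_j$ is a positive multiple of $\psi$ for some $j$. Let $w=T^Mv$ with $M$ large, and $\sigma'=\bar w^{-1}\sigma$. Then $w\in W^\sigma$, $w\alpha_j=v\alpha_j$, and $(\sigma,\cdot)$ is positive on $\mathrm{Inv}(w)$. By~\eqref{transport}, $F=wF^{\sigma'}(\Theta_w(\pi))$.

Put $T'=w^{-1}Tw$. The form $(\sigma,\cdot)$ is positive on $w\,\mathrm{Inv}(T'^N)$, so this set does not meet $-\mathrm{Inv}(w)$. Hence $\ell(wT'^N)=\ell(w)+\ell(T'^N)$ and $\Upsilon_{T^Nw}(\pi)=w\Upsilon_{T'^N}(\Theta_w(\pi))$. In the limit, $\eta=w\Upsilon^{\sigma'}(\Theta_w(\pi))$. Moreover $-w\rho\equiv M\sigma-v\rho$ modulo $\delta$, so the vertex $P^{-w\rho}(\pi)=\Upsilon_w(\pi)(1)$ lies on $P^\sigma(\pi)$.

Replacing $(\pi,\sigma)$ with $(\Theta_w(\pi),\sigma')$, we may thus assume that $\psi$ is a positive multiple of $\alpha_j$ and that $\pi(1)\in P^\sigma(\pi)$.

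For large $N$, the points $\Upsilon_{T^N}(1)$ and $\Upsilon_{T^Ns_j}(1)$ are the vertices of $P^\sigma(\pi)$ which minimize $\rho$ and $s_j\rho$. These are the two ends of the first edge of the $\psi$-side. By~\eqref{flip} they differ by $\varepsilon_\psi(\Upsilon_{T^N})\psi$, and (i) follows by letting $N\to\infty$.

Let $\pi'$ lie on the $j$-string of $\pi$. By Lemma~\ref{sym}(i), $F^\sigma(\pi')$ has the same $\psi$-side as $F$, except for the first edge. The element $T^Ns_j=s_jT^N$ has length $\ell(T^N)+1$. Computing $\Upsilon_{T^Ns_j}(\pi')$ in two ways and passing to the limit, we get
\begin{equation}\label{comm}
f_\psi^{\max}\Upsilon^\sigma(\pi')=\Upsilon^\sigma(f_j^{\max}\pi')=\Upsilon^\sigma(f_j^{\max}\pi).
\end{equation}
So $F''=F^\sigma(f_j^{\max}\pi)$ is as required. It is invariant under $s_\psi$ by Lemma~\ref{sym}(ii).

Finally take $\pi'=e_j^{\max}\pi$ and $F'=F^\sigma(\pi')$. By Lemma~\ref{sym}(i) and continuity, $(\sigma,\cdot)$ has the same maximum on $P(\pi')$ as on $P(\pi)$. It also takes the same value at $\pi'(1)$ as at $\pi(1)$. Hence $\pi'(1)\in P^\sigma(\pi')$. As $\varepsilon_j(\pi')=0$, this vertex minimizes both $\rho$ and $s_j\rho$, so the first edge of the $\psi$-side of $F'$ is zero. By (i), $\Upsilon^\sigma(\pi')$ is fixed by $e_\psi^{\max}$. Using~\eqref{comm} for $\pi'$ and for $\pi$, we conclude that
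\[
\Upsilon^\sigma(\pi')=e_\psi^{\max}f_\psi^{\max}\Upsilon^\sigma(\pi')=e_\psi^{\max}f_\psi^{\max}\eta=e_\psi^{\max}\eta .\qedhere
\]
\end{proof}

\section{Decorations and paths}

We now identify the multisets of section~\ref{s:deep} with the decorations.

\begin{prop}\label{ident}
For every $\pi\in\B_\Lambda$, every chamber $\g c$ and every $i$, the multiset $\xi^{(i)}$ is the multiset of parts of $\lambda_{\varpi_i}(\pi)$.
\end{prop}

\begin{proof}
Take $\sigma\in\Z R^\vee$ with $(\sigma,a_i)=0$ and $(\sigma,a_k)>0$ for $k\ne i$. Number the simple roots of $\Psi_\sigma$ so that $\bar\psi_1=a_i$. Then $\lambda_{\varpi_i}(\pi)$ is the partition on the $\psi_1$-side of $F^\sigma(\pi)$.

We first build a string. Start from $(\eta_0,F_0)=(\Upsilon^\sigma(\pi),F^\sigma(\pi))$. Proposition~\ref{face} gives admissible pairs $(\eta_n,F_n)$, $n\ge1$, with $\eta_n=f_{\psi_n}^{\max}\eta_{n-1}$ and $F_n$ invariant under $s_{\psi_n}$. Let $l_1,l_2,\dots$ be the lengths of the lower edges on the $\psi_1$-side of $F_0$. By symmetry and induction, both partitions of $F_n$ equal $\lambda_{\varpi_i}(\pi)$, and the lower edges on its $\psi_{n+1}$-side have lengths $l_{n+1},l_{n+2},\dots$

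Choose $n_0\ge1$ with $l_n=0$ for $n>n_0$. For $n>n_0$, Proposition~\ref{face}(i) gives $\varepsilon_{\psi_n}(\eta_{n-1})=0$, so $\eta_{n-1}=e_{\psi_n}^{\max}\eta_n$. Now discard the pairs of index less than $n_0$, and define new admissible pairs for all $n<n_0$ by $\eta_{n-1}=e_{\psi_n}^{\max}\eta_n$, using Proposition~\ref{face}(ii). If one side of an MV polygon has no lower edge, then by (M1) the only possible lower edge of the other side is the first one. So by descending induction, the $\psi_n$-side of $F_{n-1}$ has no lower edge for any $n\in\Z$.

Lemmas~\ref{stringpaths} and~\ref{stringpolygons} now apply, with the same sequence $(k_n)$ by Proposition~\ref{face}(i). Fix $m>0$. They show that for $n\ge n_0$ with $k_n>m$, the multiplicity of $m$ in $\lambda_{\varpi_i}(\pi)$ is the number of letters $\lB$ in the word $M_n$.

It remains to compute this word for a large $n$. By Lemma~\ref{limit}, $u_n\eta_n$ is the limit of $\Upsilon_w(\pi)$, where $w=T^Nu_n$ and $N\to\infty$. For large $N$, the element $w$ is $D$-deep in $\g c$, and $\beta_{w,i}=\psi_1+n\delta=u_n\psi_{n+1}$. The number $N_i$ does not depend on $N$, while $N_k\to\infty$ for $k\ne i$. So the windows of colour $i$ stay fixed, and the others shrink to $t=0$. For large $N$, every block with $i\in S$ therefore has $S=\{i\}$.

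By Lemma~\ref{onecolour} and Proposition~\ref{invariance}, the path $\Upsilon_w(\pi)$ modulo $\delta$ is independent of $N$ between the windows of the other colours and $t_\pi$. Hence, on $[0,t_\pi]$, the path $\eta_n$ consists of radial pieces separated by $\psi_{n+1}$-zigzags. There is one zigzag at $m'$ for each element $m'$ of $\xi^{(i)}$, and they come in increasing order of $m'$.

Put $h=(\eta_n,\psi_n^\vee)$ and $h'=(\eta_n,\psi_{n+1}^\vee)$. The radial directions of $u_n\eta_n$ have projection $O(1)$. So for large $n$, the function $h$ decreases and $h'$ increases on the radial pieces, and the opposite holds between the two folds of a zigzag. Also $h(t_\pi)\to-\infty$ as $n\to\infty$. We may thus assume that $g_n(t_\pi)>m$, so that $k_n>m$ and $J_n\subset(0,t_\pi)$.

Consider a zigzag at $m$. At its first fold $h=-m$, and the earlier local minima of $h$ are at least $-m$. So its first fold is marked $\lA$, and its second fold is marked $\lB$. Conversely, we have $h'\ge m$ on $J_n$ by the proof of Lemma~\ref{stringpaths}, and both ends of $J_n$ are marked $\lA$. So a time marked $\lB$ is a local minimum of $h'$ with value $m$, that is, the second fold of a zigzag at $m$. The number of letters $\lB$ in $M_n$ is therefore the multiplicity of $m$ in $\xi^{(i)}$.
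\end{proof}

\begin{theo}\label{main}
Let $\g g$ be of any affine type, $\pi\in\B_\Lambda$ any LS path, and $\g c$ a chamber. Let $\lambda^{(i)}=\lambda_{\varpi_i}(\pi)$, $1\le i\le r$, be the partitions decorating the corresponding edge of $P(\pi)$. There are $\kappa\in W\Lambda$ and positive numbers $t_\pi$, $C$, $D$ such that the following holds for every $w$ which is $D$-deep in $\g c$. Put $\eta=\Upsilon_w(\pi)$ and $N_i=(\theta_w,a_i^\vee)$. Call windows of colour $i$ the sets $\{t>0\mid\ |1/t-N_i/m|\le C\}$, where $m$ is a part of $\lambda^{(i)}$.
\begin{enumerate}[label=(\roman*)]
\item For $t\in(0,t_\pi]$ outside the windows of colour $i$,
\[
(\eta(t),\varpi_i)/t=(\kappa,\varpi_i)+\#\{m\in\lambda^{(i)}\mid m>tN_i\}.
\]
All the parts of $\lambda^{(i)}$ are less than $t_\pi N_i$. For each integer $1\le k\le t_\pi N_i$, the $k$-th column of $\lambda^{(i)}$ has length
\[
\frac{(\eta(t),\varpi_i)}{t}-\frac{(\eta(t_\pi),\varpi_i)}{t_\pi},\qquad\text{where } t=\frac{k-1/2}{N_i}.
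\]
\item For $t\in(0,t_\pi]$ outside all the windows, $\eta(t)$ is given by~\eqref{full} with $\xi^{(i)}=\lambda^{(i)}$.
\item Suppose that windows of different colours are disjoint. Then the folds of $\eta$ in $(0,t_\pi]$ split into disjoint zigzags, and the number of $\beta_{w,i}$-zigzags at $m$ among them is the multiplicity of $m$ in $\lambda^{(i)}$.
\end{enumerate}
The numbers $1/t_\pi$, $C$ and $D$ are bounded by a polynomial in the height of $\Lambda-\pi(1)$, which depends only on $\g g$ and $\Lambda$.
\end{theo}

\begin{proof}
By Proposition~\ref{ident}, the first formula of (i) is~\eqref{stair} and (ii) is~\eqref{full}. The parts are integers at most $\En/2$. So for $D$ larger than a suitable $O(1)$, they are less than $t_\pi N_i$, and the times $t_\pi$ and $(k-\frac12)/N_i$ avoid the windows of colour $i$. This gives the rest of (i). Under the hypothesis of (iii), the set $S$ of each block has one element, and Lemma~\ref{onecolour} applies. Finally $1/t_\pi$, $C$ and $D$ are $O(1)$ in the sense of section~\ref{s:deep}.
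\end{proof}

\begin{rema}
The hypothesis of (iii) is empty when $r=1$. In general it holds as soon as $|N_i/m-N_k/m'|>2C$ for all $i\ne k$ and all positive integers $m,m'\le\En$. This only asks $\theta_w$ to avoid finitely many slabs, and it can be checked without knowing the partitions.
\end{rema}

Combining the theorem with the result on retractions recalled in \S\ref{s:paths}, we get its form in the masure.

\begin{coro}\label{masure}
Let $w$ be $D$-deep in $\g c$, and let $[x,\pi(1)]$ be a segment in $\mathscr O_w$. Retract it from the sector germ $w\g S_{-\infty}$, and translate the resulting path so that it starts at $0$. Then the $r$ partitions of $P(\pi)$ attached to $\g c$ are read on this path by Theorem~\ref{main}. All the decorations of $P(\pi)$ are thus obtained from one retraction for each chamber of $R$.
\end{coro}

\begin{exem}
Take $\g g=\widehat{\mathfrak{sl}}_3$ and $\Lambda=\omega=2\Lambda_0$, and put $\phi=\alpha_1+\alpha_2$. Let
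\[
\pi=f_1f_2^2f_1f_0^2(\pi_\Lambda),
\]
where $\pi_\Lambda$ is the straight path. The projection $\bar\pi$ has direction $-\phi^\vee$ on $[0,\frac12]$ and $\phi^\vee$ on $[\frac12,1]$. Let $\g c$ be the chamber with $a_i=-\alpha_i$, and let $w=(s_0s_1s_2s_1)^n$, so that $N_1$ and $N_2$ are $2n+O(1)$. Repeated use of~\eqref{flip} shows that the projection of $\Upsilon_w(\pi)$ has the successive directions
\[
-\phi^\vee,\qquad(2n+1)\phi^\vee,\qquad 0,
\]
with folds at the times $1/(2n+2)$ and $1/(2n+1)$. Since $-\phi^\vee=a_1^\vee+a_2^\vee$, part (i) of the theorem gives $\lambda^{(1)}=\lambda^{(2)}=(1)$.

Here the two windows overlap. The projected path stays on the line $\R\phi$, so there is no $\beta_{w,1}$-zigzag and no $\beta_{w,2}$-zigzag. Thus the hypothesis of (iii) cannot be removed, whereas (i) holds for every deep $w$.
\end{exem}

\end{document}
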